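\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}
\newcommand{\Sc}{\mathrm{Sc}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}

\title[Positive scalar curvature on triple products]
{Positive Scalar Curvature on Triple Products: A Level-Set Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Chen, Jin and Jovanovic that a
product of three connected open manifolds carries a complete metric of
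uniformly positive scalar curvature. No surgery theorem is invoked. We
embed each slab between regular levels of a Morse function as one explicit
hypersurface, and the Gauss equation shows that the induced metric has
scalar curvature greater than one. The slabs then fit together without
rescaling.
\end{abstract}

\maketitle

\section{Introduction}

In \cite[Section~4.7]{Gro}, Gromov asks whether multiplying noncompact
manifolds always produces positive scalar curvature.

\begin{problem}\label{prob:products}
Suppose that \(X_1,X_2,X_3\) are connected and noncompact.
\begin{enumerate}[label=\textup{(\arabic*)},leftmargin=*]
\item Must \(X_1\times X_2\) carry a complete metric with \(\Sc>0\)?
\item Must \(X_1\times X_2\times X_3\) carry a complete metric with
\(\inf\Sc>0\)?
\end{enumerate}
\end{problem}

The numbers of factors are suggested by work of Gromov and Lawson
\cite{GL83}: the manifold \(\mathbb T^n\times\R^m\) has a complete metric
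with \(\Sc>0\) exactly when \(m\geq2\), and one with \(\inf\Sc>0\) exactly
when \(m\geq3\). Chen, Jin and Jovanovic \cite{CJJ} answered the second
question affirmatively. Our purpose is to give a simpler proof of their
theorem.

\begin{theorem}\label{thm:main}
If \(X_1,X_2,X_3\) are connected noncompact smooth manifolds without
boundary, then \(X_1\times X_2\times X_3\) has a complete Riemannian metric
with \(\Sc>1\) everywhere.
\end{theorem}

We keep the first step of \cite{CJJ}, which produces a proper Morse
function on the product with at least three ascending directions at every
critical point. From there, \cite{CJJ} follows Das \cite{Das} and quotes
the cobordism form of the surgery theorem \cite{Gaj,Wal}. That result holds
the geometric difficulty. Its proof in \cite{Wal} bends the metric along a
curve built in several stages, deforms it to a standard form, converts the
deformation into a concordance, and attaches a model handle. The resulting
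cobordisms are then rescaled and connected by warped collars, to restore a
uniform bound.

We replace all of this by one equation. Let \(W\) be a slab containing one
critical level of the Morse function \(z\), and let \(\delta\) be the
distance to the descending disks. For explicit choices of \(\phi\) and
\(k\), the hypersurface
\[
  z=\phi\Bigl(\sqrt{\delta^2+k(t)^2}\Bigr)
  \qquad\text{in } W\times[-1,1]
\]
is a copy of \(W\), is cylindrical at both ends, and has \(\Sc>1\) if the
incoming level does. Stacking these hypersurfaces proves the theorem. No
metric is put in standard form or rescaled, and minima are treated like all
other critical points. Beyond textbook material, the only result we quote
is the existence of subharmonic exhaustion functions.

Unless a boundary is indicated, manifolds have none, and a noncompact
manifold is then called \emph{open}. Everything is smooth, and no
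orientability is assumed.

\section{Preliminaries}

\begin{definition}
A \emph{Morse exhaustion} is a proper Morse function with values in
\([0,\infty)\). The \emph{coindex} of a critical point is the number of
positive eigenvalues of the Hessian there.
\end{definition}

A Morse exhaustion has finitely many critical points in each sublevel set,
so its critical values form a closed discrete set. The next proposition is
the reduction made in \cite[Section~2]{CJJ}; we include its proof.

\begin{proposition}\label{prop:morse}
A product of three connected open manifolds has a Morse exhaustion whose
critical points all have coindex at least three.
\end{proposition}

\begin{proof}
By a theorem of Greene and Wu \cite{GW}, every connected open Riemannian
manifold has a smooth proper function \(f\geq1\) with \(\Delta f>0\); see
\cite{NR} for an elementary proof. Morse functions are dense in the strong
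\(C^\infty\) topology \cite[Chapter~6, Theorem~1.2]{Hir}, so a small
perturbation gives a Morse exhaustion with \(\Delta f>0\). Its Hessians
have positive trace, so its coindices are at least one.

Choose such a function \(f_i\) on each factor. The sum
\(f_1(x_1)+f_2(x_2)+f_3(x_3)\) is proper because the summands are proper
and nonnegative. Its critical points are the triples of critical points,
and its Hessian at a triple is the direct sum of the three Hessians.
\end{proof}

A hypersurface \(\Sigma\) with unit normal \(\nu\) and second fundamental
form \(A\), in a manifold with metric \(\bar g\), satisfies the Gauss
equation
\begin{equation}\label{eq:gauss}
  \Sc_\Sigma=\Sc_{\bar g}-2\Ric_{\bar g}(\nu,\nu)+(\tr A)^2-|A|^2.
\end{equation}
A rough bound on the last two terms will be enough.

\begin{lemma}\label{lem:algebra}
Let \(B\) be a symmetric bilinear form on a Euclidean space of dimension
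\(N\). If \(B(v,v)\geq-\frac1{8N}\) for all unit vectors \(v\), and
\(B(v,v)\geq\frac12\) for the unit vectors of some plane, then
\((\tr B)^2-|B|^2\geq\frac14\).
\end{lemma}

\begin{proof}
At least two eigenvalues \(\lambda_i\) are \(\geq\frac12\), and the
negative ones have sum \(\geq-\frac18\). If \(P\geq1\) is the sum of the
positive ones, then
\[
  \sum_{i\neq j}\lambda_i\lambda_j
  \geq\sum_{\lambda_i>0}\lambda_i(P-\lambda_i)-\frac{2P}8
  \geq\frac P2-\frac P4\geq\frac14.\qedhere
\]
\end{proof}

\section{Surgery traces as level sets}

Gromov--Lawson \cite{GL80} and Schoen--Yau \cite{SY} proved that positive
scalar curvature survives surgery in codimension at least three, and Gajer
\cite{Gaj} and Walsh \cite{Wal} extended the metric over the trace. It is
also known that surgery can preserve a strict lower bound; see
\cite[Section~1.3]{Gro} and \cite[Appendix~A]{Swe}. So the interest of the
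following statement lies in its proof.

The idea of bending a hypersurface into a thin tube is from \cite{GL80};
see \cite{EF} for a careful account in which a differential equation
governs the bending. Thin handles were attached inside an ambient manifold
by Lawson--Michelsohn \cite{LM} and Carr \cite{Car}. What we add is a single
formula that produces the neck, the handle and both product collars
together.

\begin{theorem}\label{thm:slab}
Let \(f\) be a Morse exhaustion of \(M^N\) whose critical points have
coindex at least three. Let \(a<b\) be regular values with at most one
critical value between them, and put \(W=f^{-1}([a,b])\). Let \(h\) be a
metric with \(\Sc_h>1\) on the possibly empty level \(Y=f^{-1}(a)\). Then
\(W\) has a metric with \(\Sc>1\) that induces \(h\) on \(Y\) and is a
product near \(\partial W\). For this metric there is a \(1\)-Lipschitz
function \(t\colon W\to[-1,1]\) equal to \(-1\) on \(Y\) and to \(1\) on
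\(f^{-1}(b)\).
\end{theorem}

If \(W\) has no critical point, then \(W\cong Y\times[-1,1]\) and we take
\(h+dt^2\). Assume from now on that it has one or more.

\subsection{The hypersurface}

Compose \(f\) with an increasing diffeomorphism of \(\R\) to get a function
\(z\) such that \(W=\{0\leq z\leq4\}\) and \(3\) is the only critical value
in \([-1,5]\). Put \(U=\{-1<z<5\}\), and identify the collar
\(\{-1<z\leq2\}\) with \(Y\times(-1,2]\). Fix any metric \(g\) on \(U\)
that equals \(h+dz^2\) on the collar and is Euclidean near each critical
point, in a Morse chart where \(z=3-|x|^2+|y|^2\).

Let \(D\subset\{z\leq3\}\) be the union of the descending disks, that is,
the set of points of \(U\) that the flow of \(\nabla z\) carries to a
critical point. It is a properly embedded submanifold, tangent to
\(\nabla z\), whose components have codimension at least three. It is given
by \(y=0\) near the critical points, and is a product with \((-1,2]\) in
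the collar.

Let \(\delta\) be the distance to \(D\). For small \(r>0\), the set
\(\{\delta\leq2r\}\) is a tubular neighborhood of \(D\) contained in
\(\{z<4\}\). Parallel transport of the normal bundle of \(D\) along normal
geodesics gives a subbundle \(E\) of \(TU\) over this tube. It has rank at
least three and contains \(\nabla\delta\). In the part of the tube where
\(z\leq1\), the function \(\delta\) is independent of \(z\), and
\(E\subset TY\). Write \(v_E\) for the orthogonal projection of \(v\) to
\(E\). On the tube, for \(|v|\leq1\),
\begin{equation}\label{eq:tube}
  \tfrac12\Hess(\delta^2)(v,v)=|v_E|^2+O(r),
  \qquad |(\nabla z)_E|=O(r),
\end{equation}
because both relations hold without error along \(D\). The constants in
\(O(\cdot)\) never depend on \(r\) or on the parameter \(\eps\) below.

Fix a smooth convex function \(k\colon\R\to[0,\infty)\) that vanishes
exactly on \([0,\infty)\) and has \(|k'|\leq1\). Assume \(2r<k(-1)\). On
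\(U\times[-1,1]\), with the metric \(\bar g=g+dt^2\), put
\[
  \rho=\sqrt{\delta^2+k(t)^2}.
\]

Now let \(\eta=1/(24N)\) and \(0<\eps<r\). Choose a smooth nonincreasing
function \(\chi\), independent of \(\eps\), equal to \(1\) on \([0,r]\) and
to \(0\) on \([2r,\infty)\). For \(s>\eps\), define
\[
  u(s)=\frac1{(s/\eps)^\eta-1},
  \qquad
  \phi(s)=\chi(s)\int_s^{2r}u(\sigma)\,d\sigma .
\]
Differentiation gives
\begin{equation}\label{eq:ode}
  s\,u'=-\eta\,u(1+u).
\end{equation}
We have \(\phi'<0\) wherever \(\phi>0\), and \(\phi(s)\to\infty\) as
\(s\downarrow\eps\), since \(u\) has a simple pole there. Altering \(\phi\)
only where it exceeds \(4\), extend it to a smooth nonincreasing function
on \([0,\infty)\) that equals \(5\) near \(0\). Then \(\phi(\rho)\) is
smooth on \(U\times[-1,1]\), and we set
\[
  \Sigma=\{z=\phi(\rho)\}\subset U\times[-1,1].
\]
The altered values do not occur on \(\Sigma\), because \(z<4\) wherever
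\(\phi(\rho)\neq0\).

\begin{lemma}\label{lem:shape}
For small \(r\), the set \(\Sigma\) is a smooth compact hypersurface. There
is a diffeomorphism \(W\to\Sigma\) that takes \(Y\) identically to
\(Y\times\{-1\}\) and takes \(\{z=4\}\) to \(\Sigma\cap\{t=1\}\).
\end{lemma}

\begin{proof}
For \(0\leq\tau\leq1\), let \(\Sigma_\tau\) be the zero set of
\[
  \Phi_\tau=z-\tau\phi(\rho)-2(1-\tau)(t+1).
\]
Each \(\Sigma_\tau\) lies in the compact set \(W\times[-1,1]\) and meets
\(\{t=-1\}\) in \(Y\times\{-1\}\). Moreover \(\Sigma_1=\Sigma\), while
\(\Sigma_0\) is the graph of \(t=z/2-1\) over \(W\). By Ehresmann's
fibration theorem, it suffices to show that \(0\) is a regular value of
every \(\Phi_\tau\) and of its restrictions to \(t=\pm1\).

The gradient of \(\Phi_\tau\) along \(U\) is either \(\nabla z\) or, at
some points with \(0<\delta<2r\), a vector
\(\nabla z+\lambda\nabla\delta\) with \(\lambda>0\). Suppose the latter
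vanishes. Then \(\nabla z\in E\), so \(|\nabla z|=O(r)\) by
\eqref{eq:tube}. For small \(r\), the point is therefore close to a
critical point. But there \(\delta=|y|\) and
\(\langle\nabla z,\nabla\delta\rangle=2|y|>0\), a contradiction.

It remains to consider points \((p,t)\) with \(p\) critical for \(z\). The
function
\[
  \Phi_\tau(p,t)=3-\tau\phi(k(t))-2(1-\tau)(t+1)
\]
is positive at \(t=-1\) and negative at \(t=1\). Its \(t\)-derivative is
negative at every zero. For \(\tau<1\), this holds because \(\phi\circ k\)
is nondecreasing. For \(\tau=1\), the equation \(\phi(k(t))=3\) forces
\(\phi'(k(t))<0\) and \(k'(t)<0\).
\end{proof}

\subsection{The curvature estimate}

\begin{lemma}\label{lem:curvature}
If first \(r\) and then \(\eps\) are chosen small enough, then
\(\Sc_\Sigma>1\).
\end{lemma}

\begin{proof}
Consider first the part of \(\Sigma\) where \(\rho\geq r\). For fixed
\(r\), the function \(\phi\) tends to zero in \(C^\infty([r,\infty))\) as
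\(\eps\to0\). For small \(\eps\), this part is thus the graph of
\(\phi(\rho)\) over a fixed compact subset of \(Y\times[-1,1]\), and its
metric converges smoothly to \(h+dt^2\). Hence it has \(\Sc_\Sigma>1\) for
small \(\eps\).

Now take a point of \(\Sigma\) with \(\rho<r\). We show that
\(\Sc_\Sigma>1\) there if \(r\) is small, whatever the value of \(\eps\).
Write \(u=u(\rho)\) and \(\Phi=z-\phi(\rho)\), so that
\(d\Phi=dz+u\,d\rho\). The second fundamental form is
\(A=\Hess\Phi/|\nabla\Phi|\), restricted to \(T\Sigma\). By \eqref{eq:ode},
\[
  A=\frac\mu\rho\,B,\qquad
  \mu=\frac u{|\nabla\Phi|},\qquad
  B=\frac\rho u\Hess z+\rho\Hess\rho-\eta(1+u)\,d\rho\otimes d\rho.
\]

Let \(v\in T\Sigma\) be a unit vector. Since
\(\rho\,d\rho=\delta\,d\delta+kk'\,dt\) and \(\nabla\delta\in E\), the
Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:cs}
  d\rho(v)^2\leq|v_E|^2+k'^2dt(v)^2\leq1.
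\end{equation}
The same bound holds for every unit vector, so \(|\nabla\rho|\leq1\). Next,
\(\rho\Hess\rho=\frac12\Hess(\rho^2)-d\rho\otimes d\rho\) and
\(kk''\geq0\), so \eqref{eq:tube} gives
\begin{equation}\label{eq:hess}
  \rho\Hess\rho(v,v)\geq|v_E|^2+k'^2dt(v)^2-d\rho(v)^2-O(r).
\end{equation}
To control the other two terms of \(B\), use the tangency relation
\(u\,d\rho(v)=-dz(v)\) in two cases.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*,itemsep=.3em]
\item Suppose \(z\leq1\). Then \(\Hess z=0\). Both \(|d\rho(v)|\) and
\(u|d\rho(v)|\) are at most \(1\), so \((1+u)\,d\rho(v)^2\leq2\). If
\(v\in E\), then \(dz(v)=0\) and hence \(d\rho(v)=0\).
\item Suppose \(z>1\). As \(u\) is decreasing, \(1<\phi(\rho)\leq2ru\), so
\(1/u<2r\). Thus \(\frac\rho u\Hess z\), \(d\rho(v)\) and
\((1+u)\,d\rho(v)^2\) are all \(O(r)\).
\end{enumerate}
In both cases, \eqref{eq:cs} and \eqref{eq:hess} yield
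\[
  B(v,v)\geq-2\eta-O(r),
  \qquad\text{and}\qquad
  B(v,v)\geq1-O(r)\quad\text{if }v\in E.
\]
Since \(E\) has rank at least three, \(E\cap T\Sigma\) contains a plane. As
\(3\eta=\frac1{8N}\), Lemma~\ref{lem:algebra} applies for small \(r\), and
\eqref{eq:gauss} becomes
\[
  \Sc_\Sigma\geq\Sc_{\bar g}-2\Ric_{\bar g}(\nu,\nu)+\frac{\mu^2}{4r^2}.
\]

In case (a), \(\bar g=h+dz^2+dt^2\), and the \(Y\)-component of
\(\nu=(\partial_z+u\nabla\rho)/|\nabla\Phi|\) has length at most \(\mu\).
Therefore, for small \(r\),
\[
  \Sc_\Sigma\geq\Sc_h+\mu^2\Bigl(\frac1{4r^2}-O(1)\Bigr)\geq\Sc_h>1.
\]
In case (b), \(|\nabla\Phi|\leq|\nabla z|+u\leq2u\) for small \(r\). Then
\(\mu\geq\frac12\), and \(\Sc_\Sigma\geq\frac1{16r^2}-O(1)>1\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:slab}]
Near \(t=-1\) we have \(\rho>2r\), so \(\Sigma\) is given by \(z=0\) and
has the metric \(h+dt^2\). For \(t\geq0\), the equation of \(\Sigma\) does
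not involve \(t\), so the metric is again a product. The coordinate \(t\)
is \(1\)-Lipschitz on \(\Sigma\), and \(\Sc_\Sigma>1\) by
Lemma~\ref{lem:curvature}. Transfer the metric and the function \(t\) to
\(W\) by Lemma~\ref{lem:shape}.
\end{proof}

\section{The open Morse--surgery theorem}

The existence of a complete metric with \(\inf\Sc>0\) under the following
hypothesis is due to Das \cite{Das} for orientable manifolds, and is stated
without orientability in \cite[Theorem~4.1]{CJJ}. We use their division
into slabs. Since Theorem~\ref{thm:slab} loses no curvature, nothing needs
to be inserted between the slabs.

\begin{theorem}\label{thm:open}
If an open manifold \(M\) has a Morse exhaustion \(f\) whose critical
points have coindex at least three, then \(M\) has a complete metric with
\(\Sc>1\).
\end{theorem}

\begin{proof}
Choose regular values \(-1=a_0<a_1<\cdots\), tending to infinity, with at
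most one critical value between consecutive ones. Starting from the empty
level \(f^{-1}(a_0)\), apply Theorem~\ref{thm:slab} in turn to the slabs
\(W_j=f^{-1}([a_j,a_{j+1}])\). The metric obtained on \(W_j\) is a product
near the boundary, so it induces a metric with \(\Sc>1\) on
\(f^{-1}(a_{j+1})\). This is the metric \(h\) for the next slab.

Fix a two-sided collar of each level \(f^{-1}(a_j)\) in \(M\). By
uniqueness of collars, after a diffeomorphism of each \(W_j\) fixing its
boundary, the product structures agree with these collars near the levels.
The metrics then form a smooth metric on \(M\) with \(\Sc>1\). The
functions \(t+2j\) on \(W_j\) combine to a proper \(1\)-Lipschitz function
on \(M\). Closed bounded sets are therefore compact, and the metric is
complete.
\end{proof}

\section{The three-factor theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:open} to the Morse exhaustion of
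\(X_1\times X_2\times X_3\) given by Proposition~\ref{prop:morse}.
\end{proof}

\subsection{The two-factor case}

The third factor is used only to ensure that \(E\cap T\Sigma\) contains a
plane. With two factors this intersection may be a line, and
Lemma~\ref{lem:algebra} no longer applies. The conclusion fails as well:
by Bonnet--Myers, \(\R\times\R\) has no complete metric with
\(\inf\Sc>0\). For the separate question in
Problem~\ref{prob:products}(1), we refer to \cite[Section~5.1]{CJJ}.

\end{document}
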